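# Covariance equivalence of cyclic linear causal models is ∀∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether two directed graphs define the same linear Gaussian structural equation model. The problem is complete for ∀∃ℝ, the universal-existential theory of the reals, even when the graphs differ in one edge. Consequently, unless NP = coNP, no analogue of the Verma–Pearl theorem, the essential graph or the characteristic imset characterizes equivalence for general cyclic graphs. The completeness result also holds for sparse factor analysis. We further disprove the published transformational characterization of equivalence, and show that no set of local rewriting rules can replace it.

## 1. Introduction

Let $G$ be a loopless directed graph. The *family* $\mathrm{fa}(j)$ consists of the vertex $j$ and its parents. The precision matrices of the linear structural equation model of $G$ form the set

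$$\Theta(G)=\{QQ^T:\ Q\text{ invertible},\ Q_{jj}\ne0,\ \text{column } j \text{ supported on }\mathrm{fa}(j)\}.$$

Graphs $G,H$ are *distribution equivalent* if $\Theta(G)=\Theta(H)$ [11]. They are *covariance equivalent* if these sets have the same Euclidean closure [12].

### Previous results

For acyclic graphs, equivalence is characterized by skeletons and v-structures [18], essential graphs [3], characteristic imsets [16] and covered edge flips [4]. For cyclic graphs, the weaker relation of Markov equivalence is decidable in polynomial time [14]. Equivalence under non-Gaussian noise has also been characterized [5, 7].

For Gaussian cyclic models, Améndola et al. [1] gave a sufficient structural condition. Johnson and Semnani [12] proved that equal characteristic imsets imply covariance equivalence, and pointed out that no structural characterization is known. The one general characterization in the literature is that of Ghassami, Yang, Kiyavash and Zhang [11, Theorems 1 and 2]. It asserts that two graphs are distribution equivalent if and only if each can be turned into a subgraph of the other by three kinds of move:

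- parent reductions, which act on two equal families;
- parent exchanges, which act on two families differing in one element;
- cycle reversals, which permute the families.

Equivalence is decidable by quantifier elimination [10], and hardness results exist for the different problem of parameter identification [6]. To my knowledge, no hardness result was known for equivalence.

### New results

The class ∀∃ℝ consists of the problems that reduce in polynomial time to deciding sentences $\forall x\in\mathbb R^n\,\exists y\in\mathbb R^m\,\psi(x,y)$, where $\psi$ is a Boolean combination of polynomial inequalities over $\mathbb Z$. It contains NP, coNP, $\Pi_2^p$ and ∃ℝ.

**Theorem 1.** *The following problems are ∀∃ℝ-complete, even when the second graph is obtained from the first by deleting one edge:*

1. *covariance equivalence of directed graphs;*
2. *distribution equivalence of directed graphs;*
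3. *equality of two factor analysis models $\{LL^T+D\}$, or of their closures, where $D$ is positive diagonal and a bipartite graph prescribes the support of $L$.*

*The corresponding inclusion problems are also ∀∃ℝ-complete.*

Part 3 shows that the difficulty already occurs in acyclic Gaussian models with latent variables.

**Corollary 2.** *Unless NP = coNP, neither of the following exists:*

1. *a polynomial-time computable function $c_G(s)$, with indices $s$ of polynomial length, such that $G$ and $H$ are equivalent exactly when $c_G(s)=c_H(s)$ for all $s$;*
2. *a polynomial-time recognizable set of equivalence-preserving moves that connects any two equivalent graphs in polynomially many steps.*

Indeed, the first would put equivalence in coNP, and the second would put it in NP. The first statement allows exponentially many coordinates, so it covers every refinement of the characteristic imset by efficiently computable coordinates.

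Our second theorem is unconditional. A *pattern* $\mathcal F$ is a finite unordered list of subsets of a coordinate set, with repetitions allowed. Put

$$M(\mathcal F)=\Big\{\sum_{F\in\mathcal F}q_Fq_F^T:\ q_F\in\mathbb R^F\Big\},$$

where $\mathbb R^F$ denotes the vectors supported on $F$. These cones were studied by Drton and Yu [8]. A *rewriting step of width $d$* replaces a sublist $\mathcal F_1$ of $d$ sets by a list $\mathcal F_2$ of $d$ sets with $M(\mathcal F_1)\subseteq M(\mathcal F_2)$. Edge additions and the moves of [11] have width at most two.

**Theorem 3.** *For every $n\ge5$ there are distribution equivalent graphs on $n$ vertices that violate the characterization in [11]. For $n\ge6$, every sequence of rewriting steps between their lists of families contains a step of width $n$.*

This refutes the necessity part of that characterization. The main theorem of [12] does not use that part.

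## 2. Patterns and graphs

Write $+$ for concatenation of patterns and $[F]$ for the pattern with the single set $F$. Put $[z]=[\{z\}]$ and $E_z=e_ze_z^T$. We use three elementary facts.

- The cone $M(\mathcal F)$ is closed, since the trace bounds all the $q_F$. To prove that it lies in a closed set, it suffices to consider generic vectors $q_F$.
- If $K=\sum q_Fq_F^T$, then the $q_F$ span the range of $K$.
- A list of $|F|$ copies of $F$ yields every positive semidefinite (PSD) matrix supported on $F$.

The closure of $\Theta(G)$ is the cone of the list of families of $G$.

We also need a completion formula. Let $K\succ0$ be indexed by $A\sqcup X$, and let $K_{AA}=PP^T$, where $P$ has $|A|+|X|$ columns. Let the rows of $N$ be an orthonormal basis of $\ker P$. For any square $C$ with $CC^T=K_{XX}-K_{XA}K_{AA}^{-1}K_{AX}$, the matrix

$$Q=\begin{pmatrix}P\\ K_{XA}K_{AA}^{-1}P+CN\end{pmatrix}\tag{1}$$

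satisfies $QQ^T=K$.

Given a pattern $\mathcal F=(F_1,\dots,F_m)$ on $A$ with $m\geq2$, let $\mathrm{FA}(\mathcal F)$ be the sum of $M(\mathcal F)$ and the set of positive diagonal matrices. Define a graph $G(\mathcal F)$ on $A\sqcup\{x_1,\dots,x_m\}$ as follows. Each $x_j$ points to every other vertex, and $a\to x_j$ is an edge when $a\in F_j$.

**Lemma 4.** $\Theta(G(\mathcal F))=\{K\succ0:K_{AA}\in\mathrm{FA}(\mathcal F)\}$.

*Proof.* The $A$-rows of an admissible $Q$ have the form $P=(D\ \ L)$, where $D$ is invertible diagonal and $L$ has pattern $\mathcal F$. The remaining rows have no forced zeros. This gives one inclusion.

For the other, use (1). Since $\ker P$ projects onto $\mathbb R^X$, the $X$-columns of $N$ are nonzero. Replace $C$ by $CU$ with $U\in SO(m)$. Each diagonal entry $Q_{x_jx_j}$ is a nonconstant analytic function of $U$, so for generic $U$ all of them are nonzero. ∎

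**Lemma 5.** *Let $\mathcal F,\mathcal F'$ be patterns with $m$ sets. Form $\hat{\mathcal F},\hat{\mathcal F}'$ by adding the same $2m$ new coordinates to every set. If $M(\mathcal F)\subseteq M(\mathcal F')$, then $\mathrm{FA}(\hat{\mathcal F})\subseteq \mathrm{FA}(\hat{\mathcal F}')$. Otherwise $\mathrm{FA}(\hat{\mathcal F})\not\subseteq\overline{\mathrm{FA}(\hat{\mathcal F}')}$.*

*Proof.* If $LL^T=L'L'^T$, then $L'=LU$ for an orthogonal $U$. Applying $U$ to the new rows proves the first claim.

The second claim uses the argument of Anderson and Rubin [2]. Let $L$ have pattern $\mathcal F$, with $LL^T\notin M(\mathcal F')$. Form $\hat L$ by appending two copies of $I_m$, on row sets $R_1,R_2$. If $\hat L\hat L^T+I$ were in the closure, it would equal $K'+D$ with $K'\in M(\hat{\mathcal F}')$ and $D$ diagonal.

For an old coordinate $v$, the submatrix of $K'$ with rows $v,R_1$ and columns $v,R_2$ is

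$$\begin{pmatrix}K'_{vv}&L_v\\L_v^T&I_m\end{pmatrix}.$$

Since $K'$ has rank at most $m$, we get $K'_{vv}=\|L_v\|^2$. The old block of $K'$ is therefore $LL^T$, a contradiction. ∎

Theorem 1 now reduces to the following statement.

**Theorem 6.** *Given a pattern $\mathcal H$ and a coordinate $z$, it is ∀∃ℝ-hard to decide whether $M(\mathcal H+[z])=M(\mathcal H)$.*

*Proof of Theorem 1 from Theorem 6.* Each inclusion says that for all admissible parameters of one model there are admissible parameters of the other giving the same matrix. This is a ∀∃ sentence of polynomial size, with invertibility expressed by quantifying over an inverse. The conjunction of two such sentences is again one.

For hardness, apply Lemmas 5 and 4 to $\mathcal H+[z]$ and $\mathcal H+[\emptyset]$. The resulting graphs differ in one edge. ∎

## 3. Proof of Theorem 3

Let $A=\{1,\dots,n-2\}$ and $V=A\cup\{x,y\}$. In $G$, the vertex $x$ points to every other vertex, and $y\to i\to y$ for every $i\in A$. Obtain $H$ by interchanging $x$ and $y$. Their lists of families are $\mathcal P+[x]$ and $\mathcal P+[y]$, where

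$$\mathcal P=(V,\{x,y,1\},\dots,\{x,y,n-2\}).$$

**The graphs are equivalent.** We claim that

$$\Theta(G)=\{K\succ0:K_{AA}=D^2+ff^T\text{ for some invertible diagonal }D\text{ and some }f\}.$$

The inclusion $\subseteq$ is clear. Conversely, order the vertices as $A,y,x$ and apply (1) with $P=(D\ \ f\ \ 0)$. The kernel of $P$ has an orthonormal basis $\nu,e_x$ with $\nu_y\ne0$. Take $C$ lower triangular. Then column $x$ of $Q$ is a nonzero multiple of $e_x$. The entry $Q_{yy}$ is a constant plus $C_{11}\nu_y$, so it is nonzero after possibly negating the first column of $C$. This proves the claim. The description is symmetric in $x,y$, so $\Theta(G)=\Theta(H)$.

**The moves of [11] fail.** For $n\ge5$, any two families of $G$ differ in at least two elements. Only cycle reversals apply, and they preserve the list of families. No family of $G$ is contained in the family $\{y\}$ of $H$. Thus no subgraph of $H$ can be reached.

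**All narrower steps fail.** Let $n\ge6$. Every pattern $\mathcal F$ in a sequence of steps from $\mathcal P+[x]$ to $\mathcal P+[y]$ has the same cone $M$, because the cones increase and the first and last agree.

Since $\mathbf 1\mathbf 1^T\in M$, one member of $\mathcal F$ is $V$. No other member contains two elements $i,j\in A$. Otherwise we could violate the equation $K_{ij}K_{kl}=K_{ik}K_{jl}$, which holds on $M$ for distinct $i,j,k,l\in A$.

Let $u$ have support $\{x,y,i\}$. The matrix $\mathbf 1\mathbf 1^T+uu^T\in M$ has rank two, so a member other than $V$ supports a nonzero vector in $\mathrm{span}(\mathbf 1,u)$. That vector must be a multiple of $u$, and the member must be $\{x,y,i\}$. Hence $\mathcal F=\mathcal P+[F]$. Also $F\ne\emptyset$, since $M$ contains invertible matrices.

Some step therefore replaces $\mathcal P'+[F]$ by $\mathcal P'+[y]$, where $\mathcal P'$ is a sublist of $\mathcal P$ and $F$ contains an element $t\ne y$. Suppose $\mathcal P'\ne\mathcal P$. Then $\mathcal P'+[t]+[y]$ has distinct representatives: assign $i$ to $\{x,y,i\}$, or $x$ if $i=t$, and assign a leftover element to $V$.

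So generic vectors for $\mathcal P'$, together with $e_t$, span a space of dimension $|\mathcal P'|+1$ that does not contain $e_y$. The sum of their outer products lies in $M(\mathcal P'+[F])$ but not in $M(\mathcal P'+[y])$. This contradiction shows that the step has width $n$. ∎

## 4. Test systems

The rest of the paper proves Theorem 6. Sections 4 and 5 encode a ∀∃ sentence as the statement that, for generic vectors $q_i$ with given supports, some nonzero combination $\sum\tau_iq_iq_i^T$ lies in a cone $M(\mathcal B)$. Sections 6–8 convert this statement into an equality of cones.

### Definitions

A *system* has a set $R$ of rows and a set $I$ of columns, which we call *tokens*. Each row has a prescribed support in $I$, and is said to *meet* those tokens. A *data matrix* is a real $R\times I$ matrix $A$ with exactly these supports.

A *slot* is a pair $(J,Z)$ with $J\subseteq I$ and $Z\subseteq R$, declared either *free* or *single*. Slots are free unless stated otherwise. The subspace of a slot is

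$$N(J,Z)=\{c\in\mathbb R^J:(Ac)_r=0\text{ for all }r\in Z\}.$$

A *contribution* of the slot is a PSD matrix with range in this subspace. For a single slot it must have rank at most one.

The slots of a system are partitioned into *tests*. The tokens of a test are those occurring in its slots, and **two tests may share at most one token**. A test *fires* at $A$ if its slots have contributions whose sum is a nonzero diagonal matrix. Firing is invariant under scaling the rows and columns of $A$ by nonzero numbers.

### Realization by a pattern

Use the rows as coordinates, and give each token three further coordinates of its own, its *labels*. Let $T_i$ consist of the labels of $i$ and the rows meeting $i$. To the slot $(J,Z)$ associate the set

$$F=\Big(\bigcup_{i\in J}T_i\Big)\setminus Z.$$

The *slot pattern* contains one copy of $F$ for a single slot, and $|F|$ copies for a free slot.

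**Lemma 7.** *Let $q_i$ have support $T_i$, and let $A$ consist of the $R$-entries of these vectors. Then $\sum\tau_iq_iq_i^T$ lies in the cone of the slot pattern for some nonzero $\tau\ge0$ if and only if some test fires at $A$.*

*Proof.* Because of the labels, $Q=(q_i)$ is injective, and $Qc\in\mathbb R^F$ exactly when $c\in N(J,Z)$. Every vector in a representation of $Q\,\mathrm{diag}(\tau)Q^T$ lies in the range of $Q$. So a representation exists exactly when $\mathrm{diag}(\tau)$ is a sum of contributions.

Each off-diagonal position belongs to at most one test. The total is therefore diagonal exactly when the sum within each test is diagonal. ∎

### Prescribing signs

In a *signed system*, every nonzero entry of a data matrix also has a prescribed sign, and there is a row $o$ that is positive on all tokens. The next lemma enforces signs using supports alone.

**Lemma 8.** *A signed system can be extended in polynomial time to an unsigned system, by adding tokens, rows and tests with free slots, so that:*

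- *(a) If no new test fires, then after sign changes of rows and columns the old entries have their prescribed signs.*
- *(b) Every data matrix of the signed system extends to one at which no new test fires.*
- *(c) If each old token meets at most two rows besides $o$, then the tokens of any new test together meet at most two old rows besides $o$.*

*Proof.* The row $o$ will meet every new token, and we scale columns to make it positive. We use two kinds of test.

The *sign test* $(r;i,j)$ has slots $(\{i,j\},\{o\})$ and $(\{i,j\},\{r\})$. Their nonzero contributions have off-diagonal signs $-1$ and $-\mathrm{sgn}(A_{ri}A_{rj})$. The test fires exactly when $A_{ri}A_{rj}<0$.

The *tetrahedron test* has tokens $1,2,3,4$ and six rows $r_{jk}=r_{kj}$. Among these four tokens, $r_{jk}$ meets only $j$ and $k$, with entries $a_{jk}$ and $a_{kj}$. For each $j$ there is a slot $(\{1,2,3,4\},\{r_{jk}:k\ne j\})$. Its subspace is spanned by

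$$\ell_j=e_j-\sum_{k\ne j}\frac{a_{jk}}{a_{kj}}e_k.$$

If all $a_{jk}$ are positive, this test fires. To see this, put

$$s_j=a_{kl}a_{lm}a_{mk}+a_{lk}a_{ml}a_{km},\qquad \sigma_j=s_j\,a_{kj}a_{lj}a_{mj},$$

where $\{j,k,l,m\}=\{1,2,3,4\}$. The $(1,2)$ entry of $\sum\sigma_j\ell_j\ell_j^T$ is

$$-s_1a_{12}a_{31}a_{41}-s_2a_{21}a_{32}a_{42}+s_3a_{31}a_{32}a_{43}+s_4a_{41}a_{42}a_{34}.$$

Its eight monomials cancel in pairs. By symmetry the sum is diagonal.

If instead $a_{21}=-1$ and all other $a_{jk}=1$, then every $\ell_j\ell_j^T$ has $(1,2)$ entry $1$, and the test does not fire.

For each old row $r\ne o$, add the following.

- Add a tetrahedron test on four new tokens, with $r_{12}=r$ and five new rows.
- For each new row $r_{jk}$, add a token $t$ meeting it and the sign tests $(r_{jk};j,t)$ and $(r_{jk};k,t)$.
- For each old token $i$ meeting $r$, add the test $(r;i,1)$ if the prescribed sign is positive, and $(r;i,2)$ if it is negative.

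Any two tests share at most one token, and (c) holds.

Suppose no new test fires. Each of the five new rows then has constant sign. Since the tetrahedron test does not fire, $A_{r1}$ and $A_{r2}$ have opposite signs. Change the sign of $r$ so that $A_{r1}>0$. The remaining sign tests give (a). For (b), set $A_{r2}=-1$ and all other new entries equal to $1$. ∎

## 5. Encoding a ∀∃ sentence

We use one external result: it is ∀∃ℝ-hard to decide

$$\forall x\in[-1,1]^n\ \exists y\in[-1,1]^m:\ \psi(x,y),$$

where $\psi$ is built from weak polynomial inequalities using $\wedge$ and $\vee$. This is the complement of the bounded-closed strict case at the second level in the corrected version of [15], where it is derived from [13].

**Lemma 9.** *The following problem is ∀∃ℝ-hard. The input is a list $\Gamma$ of equations $u+v=w$ and $uv=v_0w$ in nonnegative variables, where $v_0$ is a distinguished variable. The list includes $X_j+\bar X_j=v_0$ for $j\le n$, and its linear equations force all variables to be at most a fixed multiple of $v_0$. Decide whether $\Gamma$ is* valid, *meaning that for every $x\in[0,1]^n$ it has a solution with $v_0=1$ and $X=x$.*

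*Proof.* Rescale the cubes to $[0,1]$ and use $v_0$ for the constant $1$. Write each arithmetic term as a difference $t^+-t^-$ of quantities computed by additions and multiplications, and introduce a variable for each gate.

Give each subformula $\chi$ a nonnegative variable $v_\chi$. For an atom $t\ge0$, impose $t^++v_\chi=t^-+s_\chi$ with $s_\chi\geq0$. For a conjunction or disjunction, let $v_\chi$ be the sum or product, respectively, of the variables of its two parts. Finally impose $v_\psi+v_0=v_0$.

The equation $v_\chi=0$ forces $\chi$ to hold, and the converse is true when the atom variables are chosen minimal. With this choice all values are at most $2^s$, for some $s$ polynomial in the input length. Build $2^sv_0$ by repeated doubling, and add an equation $v+v'=2^sv_0$, with $v'$ new, for each variable $v$. ∎

**Proposition 10.** *From $\Gamma$ one can construct in polynomial time a signed system, in which every single slot has four tokens, such that $\Gamma$ is valid if and only if some test fires at every data matrix.*

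### Construction

**Tokens.** The tokens in this paragraph are colored red or blue, and token $i$ carries an unknown $c_i$. A *balance equation* has the form $\sum_{i\in U}c_i=\sum_{i\in U'}c_i$, with $U$ red and $U'$ blue.

For each variable of $\Gamma$, create a red and a blue *base token* and equate them by a balance equation. A *copy* of a variable is a new token, equated to its base token of the opposite color. Using fresh copies every time, create:

- for each linear equation of $\Gamma$, the corresponding balance equation;
- for each $j$, a red copy $p_j$ of $X_j$ and a blue copy $\bar p_j$ of $\bar X_j$;
- for each equation $uv=v_0w$, two *product quadruples*, consisting of red copies of $(u,v_0,w,v)$ and of $(v_0,u,v,w)$;
- for each variable $v$, a *twin quadruple*, consisting of red copies of $(v_0,v,v_0,v)$.

Finally, give each balance equation a red and a blue *slack token*. Call the set of all these tokens $I_0$. We number the tokens within a quadruple $1,2,3,4$.

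**Rows.** Besides $o$, take a row $h$ that is positive on red tokens and negative on blue tokens. Add the following rows with positive entries, some of which are designated *large* or *small*.

- For each balance equation and each of its slack tokens $s$, add a row with support $U\cup U'\cup\{s\}$. Its entries on $U\cup U'$ are small on the color of $s$ and large on the other color.
- For each $j$, add a *parameter row* with support $\{p_j,\bar p_j\}$.
- For each product quadruple, add rows $\rho,\rho'$ with supports $\{1,3\}$ and $\{2,4\}$. Their entries at $2,3$ are large and those at $1,4$ are small.

Let $Z_0$ be the set of rows of the first two kinds.

**Comparison tests.** Extend each row $r$ having designated entries to a new *marker* token $m_r$, with positive sign. For a designated entry $(r,i)$, put $(j,k)=(i,m_r)$ if it is large, and $(j,k)=(m_r,i)$ if it is small. Add a token $u$ and a row $g$ with signs $(+,-,-)$ on $(j,k,u)$. The comparison test has the slot $(\{j,k,u\},\{o,r\})$ and the slots $(J,\{g\})$ for the three pairs $J\subset\{j,k,u\}$.

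Scale the columns so that row $o$ consists of ones, and put $a=A_{rj}$, $b=A_{rk}$. The subspace of the first slot is spanned by $(b,-a,a-b)$. Its outer product has entries $-ab$, $b(a-b)$, $-a(a-b)$ in positions $jk,ju,ku$. The pair slots supply arbitrary entries of signs $+,+,-$ in those positions. Hence the test fires exactly when $a\le b$.

Now scale the rows so that the marker entries are $1$. Then no comparison test fires exactly when all large entries exceed $1$ and all small entries are below $1$.

**The main test.** Call the following pairs *locked*: the pair $14$ in each product quadruple, and the pairs $13,14,23,24$ in each twin quadruple. The main test has these slots:

- $(I_0,Z_0)$;
- $(\{1,2,3,4\},\{\rho,\rho'\})$ for each product quadruple;
- a **single** slot $(\{1,2,3,4\},\{o\})$ for each twin quadruple;
- $(J,\{h\})$ for each unlocked pair $J\subset I_0$.

Any two tests share at most one token.

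To analyze the main test, negate the blue columns. The pair slots then supply arbitrary nonpositive off-diagonal entries at unlocked pairs. So the test fires exactly when the other slots have contributions whose sum $Y$ satisfies

$$Y\ne0,\qquad Y_{ij}\ge0\ \text{ for all }i,j,\qquad Y_{ij}=0\ \text{ on locked pairs}.\tag{2}$$

### Proof of Proposition 10

**Suppose $\Gamma$ is valid.** Let $A$ be a data matrix at which no comparison test fires, normalized as above. The absolute values in the $j$th parameter row are proportional to $(1-x_j,x_j)$ for some $x_j\in(0,1)$. Take a solution of $\Gamma$ with $v_0=1$ and $X=x$, and let $c$ assign its values to the base tokens and copies. By the inequalities on large and small entries, there are nonnegative slack values that put $c$ in $N(I_0,Z_0)$. Let that slot contribute $cc^T$.

On a twin quadruple, $c=(1,v,1,v)$. Let its slot contribute $dd^T$ with $d=(1,v,-1,-v)$. This cancels the locked entries and leaves the other entries nonnegative.

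The subspace of a product slot is $\{(d_1,d_2,-\alpha d_1,-\beta d_2)\}$ with $0<\alpha<1<\beta$. A contribution is determined by its upper left $2\times2$ block $S\succeq0$. Choose

$$S_{11}=c_1c_3/\alpha,\qquad S_{22}=c_2c_4/\beta,\qquad S_{12}=c_1c_4/\beta.$$

This is PSD because $c_1c_4=c_2c_3$ and $\alpha<\beta$. It cancels the entries $13,24,14$ of $cc^T$. The entry $23$ becomes $(1-\alpha/\beta)c_2c_3\ge0$, and the entries $12,34$ stay nonnegative. Thus (2) holds.

**Suppose $\Gamma$ is not valid.** The set of $x$ admitting a solution is compact, so some $x\in(0,1)^n$ admits none. Let $A^{(t)}$ have parameter rows $(1-x_j,x_j)$, large entries $1+t$, small entries $1-t$, and all other nonzero entries $\pm1$. For $0<t<1$, no comparison test fires.

Assume that the main test fires for a sequence $t\to0$. Normalize $\mathrm{tr}\,Y=1$ and pass to a subsequence along which all the contributions to $Y$ converge. We obtain contributions for $A^{(0)}$ that satisfy (2). Let $P$ be the contribution of $(I_0,Z_0)$. The matrices $P$ and $Y$ agree outside the blocks of the quadruples, and these blocks are disjoint.

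First, $P\ne0$. Otherwise the entries $13$ and $24$ force every product contribution to vanish. Each twin vector then has sum zero and nonnegative pairwise products, so it vanishes too. This would give $Y=0$.

Let $s,s'$ be the slack tokens of a balance equation. Its two rows force $c_s+c_{s'}=0$ on the range of $P$. Thus $P_{ss}=-P_{ss'}\le0$, and both slack coordinates vanish on that range. All balance equations therefore hold on the range of $P$.

Consequently $P$ is determined by a nonzero PSD matrix $\bar P$ indexed by the variables of $\Gamma$. Its columns satisfy the linear equations of $\Gamma$ and the equations $(1-x_j)X_j=x_j\bar X_j$. Its entries are nonnegative, since base tokens lie in no quadruple.

If $\bar P_{v_0v_0}=0$, every column has $v_0$-coordinate zero, and hence vanishes. So $\bar P_{v_0v_0}>0$. The locked entries of the twin quadruple of $v$ show that

$$\begin{pmatrix}\bar P_{v_0v_0}&\bar P_{v_0v}\\\bar P_{v_0v}&\bar P_{vv}\end{pmatrix}$$

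is the negative of a block of a matrix of rank at most one. Its determinant is therefore zero for every $v$. The Schur complement of $\bar P_{v_0v_0}$ is then PSD with zero diagonal, so $\bar P=cc^T$ with $c\ge0$.

On a product quadruple we now have $\alpha=\beta=1$, and (2) gives $c_1c_4=S_{12}\le c_2c_3$. The two quadruples of a product equation together give $uv=v_0w$. Hence $c/c_{v_0}$ solves $\Gamma$ with $X=x$, a contradiction. For small $t$, no test fires at $A^{(t)}$. ∎

Apply Lemma 8 to this system and realize the result as in Section 4. We call its tokens, rows and labels *main*, and denote its slot pattern by $\mathcal B$. Lemmas 7 and 8 give the following, with sums over main tokens.

- **(B1)** If $\Gamma$ is valid, then for generic $q_i\in\mathbb R^{T_i}$ there is a nonzero $\tau\ge0$ with $\sum\tau_iq_iq_i^T\in M(\mathcal B)$.
- **(B2)** If $\Gamma$ is not valid, there are vectors $q_i$ with supports $T_i$ for which no such $\tau$ exists.

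## 6. Clearing the single slots

In an equivalence problem, the sets of $\mathcal B$ may already carry arbitrary vectors. This does not matter for free slots, whose cones are closed under addition. The single slots must be cleared before use.

**Lemma 11.** *One can construct in polynomial time further tokens, called* clearing tokens, *with sets $T_i$ and new labels, and a pattern $\mathcal C$, with the following properties. Sums are over clearing tokens.*

- **(C1)** *Let $B$ be the set of a single slot. For generic $b\in\mathbb R^B$ and $q_i\in\mathbb R^{T_i}$, there are $\sigma\in\{0,1\}$ and a nonzero $\tau\ge0$ with $\sigma bb^T+\sum\tau_iq_iq_i^T\in M(\mathcal C)$.*
- **(C2)** *There are vectors $q_i$ with supports $T_i$ such that $\sum\tau_iq_iq_i^T\notin M(\mathcal C)$ for all nonzero $\tau\ge0$.*
- **(C3)** *$M(\mathcal C)$ is closed under addition, and each set of $\mathcal C$ contains at most two main labels.*

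*Proof.* We build a second signed system. Its rows are the main labels occurring in single slots and a new all-positive row $o'$.

The set $B$ of a single slot consists of main rows and a set $\Lambda$ of twelve main labels, which we order. For each such $B$ and each $\varepsilon\in\{\pm1\}^\Lambda$, create a test on a fresh token set $J$. It has one token for each pair $a<a'$ in $\Lambda$, meeting the rows $o',a,a'$ with signs $+,\varepsilon_a,-\varepsilon_{a'}$. Its slots are $(J,\Lambda\setminus\{a\})$ for $a\in\Lambda$. This uses a bounded number of tokens per single slot.

Apply Lemma 8 and realize the result. Add all main rows to every set of its slot pattern, keeping $|F|$ copies of each enlarged set $F$, and call the result $\mathcal C$. Lemma 7 still applies, since the clearing vectors vanish on the main rows. Property (C3) follows from the construction and Lemma 8(c).

A test indexed by $(B,\varepsilon)$ never fires. Indeed, if its contributions sum to $\mathrm{diag}(\tau)$, then the $\Lambda\times\Lambda$ block of $A\,\mathrm{diag}(\tau)A^T$ is diagonal. Each off-diagonal entry of that block involves exactly one token of $J$, so $\tau=0$. Lemmas 8(b) and 7 now give (C2).

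For (C1), if some test fires, take $\sigma=0$. Otherwise Lemma 8(a) lets us assume that the signs are as prescribed, since sign changes of coordinates preserve all our cones. Use the test with $\varepsilon=\mathrm{sgn}(b|_\Lambda)$. Choose $\tau_i>0$ for $i\in J$ so that

$$K=bb^T+\sum_{i\in J}\tau_iq_iq_i^T$$

has a diagonal $\Lambda\times\Lambda$ block.

Let $U$ consist of the main rows, $o'$ and the labels of $J$. By taking a Schur complement, $K$ is the sum of the matrices $(Ke_a)(Ke_a)^T/K_{aa}$, for $a\in\Lambda$, and a PSD matrix supported on $U$. The vector $Ke_a$ is supported on $U\cup\{a\}$, which is a set of $\mathcal C$. Hence $K\in M(\mathcal C)$. ∎

## 7. Three small patterns

### Wires

A *wire* from a coordinate $p$ to a set $T\not\ni p$ consists of the sets $\{p,u\}$ and $\{u\}\cup T$, where $u$ is a new coordinate used nowhere else. Give them vectors $\alpha e_p+\beta e_u$ and $\gamma e_u+q$, with $\alpha,\beta,\gamma$ and $q\in\mathbb R^T$ nonzero. Let $W$ be the sum of their outer products. Put

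$$\theta=\frac{\beta^2}{\beta^2+\gamma^2},\qquad\kappa=\frac{\alpha^2\gamma^2}{\beta^2+\gamma^2},\qquad\phi(\tau)=\frac{\kappa\tau}{\theta-\tau}.$$

Any $\theta\in(0,1)$ and $\kappa>0$ can occur.

**Lemma 12.** *The matrices in the cone of the wire that have the same row $u$ as $W$ are exactly*

$$W+\phi(\tau)E_p-\tau qq^T,\qquad\tau<\theta.$$

*Proof.* Row $u$ records $\alpha\beta$, $\gamma q$ and $\beta^2+\gamma^2$. Up to signs, parameters with the same row are determined by $\gamma'^2\in(0,\beta^2+\gamma^2)$. Write $\gamma'^2=\gamma^2/(1-\tau)$. Then $\tau$ ranges over $(-\infty,\theta)$, and $q'q'^T=(1-\tau)qq^T$ and $\alpha'^2=\alpha^2+\phi(\tau)$. ∎

The function $\phi$ is increasing and bounded below, vanishes at $0$, and tends to $\infty$ at $\theta$.

A *star* $\mathcal S$ with center $p$ is a collection of wires from $p$. Let $K_{\mathcal S}$ be the sum of their matrices. If $\epsilon>0$ and the vector $\tau$ has a positive entry, the intermediate value theorem gives $\lambda>0$ with all $\lambda\tau_i<\theta_i$ and $\sum\phi_i(\lambda\tau_i)=\epsilon$. For this $\lambda$,

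$$K_{\mathcal S}+\epsilon E_p\ \in\ M(\mathcal S)+\lambda\sum\tau_iq_iq_i^T.\tag{3}$$

### A one-way transfer

Take new coordinates $z,z_1,z_2,a_1,a_2,a_3$, and put

$$\mathcal D=(\{z_1,z,a_1\},\{z_1,a_1,a_2\},\{z_1,a_2,z\}).$$

**Lemma 13.**

- *(a) $M(\mathcal D+[z])\subseteq M(\mathcal D+[z_1])$.*
- *(b) Let $K_{\mathcal D}$ be the sum of the outer products of the indicator vectors of the three sets. If $K_{\mathcal D}+\xi E_z-\eta E_{z_1}\in M(\mathcal D)$, then $\xi\ge0$ and $\eta=\xi/(4+3\xi)$.*

*Proof.* (a) We use the fact that a cycle absorbs diagonal terms (compare [8]). Let $K$ be a generic point of $M(\mathcal D)$ plus $\epsilon E_z$, and let $U=\{z,a_1,a_2\}$. Then $K_{UU}\succ0$.

Replace the entries $(p_1,p_2)$ of the middle vector at $a_1,a_2$ by $(\lambda p_1,p_2/\lambda)$. Adjust the other two vectors to preserve every entry of the $U\times U$ block except $(z,z)$. That entry becomes

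$$\frac{K_{za_1}^2}{K_{a_1a_1}-\lambda^2p_1^2}+\frac{K_{za_2}^2}{K_{a_2a_2}-p_2^2/\lambda^2}.$$

It equals $K_{zz}-\epsilon$ at $\lambda=1$, and tends to infinity as $\lambda$ increases to the zero of the first denominator. Thus $K_{UU}=PP^T$ for a $3\times3$ matrix $P$ with the required supports. Appending the row $K_{z_1U}P^{-T}$ reproduces $K$ up to a multiple of $E_{z_1}$. The missing multiple is a Schur complement of $K$, so it is nonnegative.

(b) In any representation, the two $U$-entries of each vector have product $1$. The trace of the $U\times U$ block is therefore at least $6$, so $\xi\ge0$. That block is invertible and the whole matrix has rank at most three. Hence

$$3-\eta=4\cdot\mathbf 1^T(I+\mathbf 1\mathbf 1^T+\xi E_z)^{-1}\mathbf 1=3-\frac{\xi}{4+3\xi}.\qquad∎$$

### A transfer with a minimum size

Let $\mathcal J$ be the star with center $z_1$ and three wires to $\{a_3,z_2\}$.

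**Lemma 14.**

- *(a) $M(\mathcal J+[z_1])\subseteq M(\mathcal J+[z_2])$.*
- *(b) The wire parameters can be chosen so that the following holds. If $\tau_i<\theta_i$, $\sum\tau_iq_iq_i^T=sE_{z_2}$ with $s\ge0$, and $\sum\phi_i(\tau_i)\ge0$, then $\tau=0$ or $s\ge1/4$.*

*Proof.* (a) Three generic matrices $q_iq_i^T$ span the symmetric $2\times2$ matrices. Write $E_{z_2}=\sum\tau_iq_iq_i^T$. Some $\tau_i$ is positive, so (3) applies.

(b) Take $q_1=e_{a_3}+e_{z_2}$, $q_2=e_{a_3}-e_{z_2}$ and $q_3=e_{a_3}$, with all $\theta_i=1/2$ and $\kappa=(1,1,2)$. Then $\tau=(s/2,s/2,-s)$ with $s<1$, and

$$\sum\phi_i(\tau_i)=\frac{2s(4s-1)}{(1-s)(1+2s)}.$$

This is negative for $0<s<1/4$. ∎

## 8. Proof of Theorem 6

Let $\mathcal S_{\rm m}$ be the star with center $z_2$ and one wire to each main set $T_i$. Let $\mathcal S_{\rm c}$ be the star with center $z$ and one wire to each clearing set $T_i$. Put

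$$\mathcal H=\mathcal D+\mathcal J+\mathcal S_{\rm m}+\mathcal S_{\rm c}+\mathcal B+\mathcal C.$$

This pattern is constructed in polynomial time. We show that $M(\mathcal H+[z])=M(\mathcal H)$ exactly when $\Gamma$ is valid.

### If Γ is valid

For the set $B$ of any single slot, we claim that

$$M(\mathcal S_{\rm c}+\mathcal C+[B]+[z])\subseteq M(\mathcal S_{\rm c}+\mathcal C+[B])\ \cup\ M(\mathcal S_{\rm c}+\mathcal C+[z]).\tag{4}$$

Take a generic point of the left side, with summands $bb^T$ and $\epsilon E_z$. Choose $\sigma,\tau$ by (C1), and $\lambda$ as in (3). Recall that $M(\mathcal C)$ is closed under addition.

If $\lambda\sigma\le1$, apply (3) and absorb $\lambda(\sigma bb^T+\sum\tau_iq_iq_i^T)$ into $M(\mathcal C)$. The term $\epsilon E_z$ disappears and $(1-\lambda\sigma)bb^T$ remains.

Otherwise $\sigma=1$ and $\lambda>1$. Apply Lemma 12 with $\tau$ itself. Now $bb^T$ is absorbed, and the remaining coefficient of $E_z$ is $\epsilon-\sum\phi_i(\tau_i)\ge0$. This proves (4).

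Let $K\in M(\mathcal H+[z])$, and let $\mathcal H^\circ$ be $\mathcal H$ without the sets of the single slots. Applying (4) to each single slot in turn shows that $K\in M(\mathcal H)$ or $K\in M(\mathcal H^\circ+[z])$. In the second case,

$$M(\mathcal H^\circ+[z])\subseteq M(\mathcal H^\circ+[z_1])\subseteq M(\mathcal H^\circ+[z_2])\subseteq M(\mathcal H^\circ+\mathcal B)=M(\mathcal H).$$

The first two inclusions are Lemmas 13(a) and 14(a). The third follows from (B1) and (3). The equality holds because the cones of free slots are closed under addition.

### If Γ is not valid

Define $K_\delta\in M(\mathcal H)$, for $\delta>0$, by the following choices.

- On $\mathcal B$ and $\mathcal C$, use zero vectors.
- On $\mathcal D$ and $\mathcal J$, use the parameters of Lemmas 13(b) and 14(b).
- On the main wires, use the vectors $q_i$ of (B2), with $\alpha=\beta=\gamma=1$.
- On the clearing wires, use $\delta q_i$, where the $q_i$ come from (C2), again with $\alpha=\beta=\gamma=1$.

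We show that $K_\delta+E_z\notin M(\mathcal H)$ for small $\delta$.

Suppose this matrix has a representation in $\mathcal H$. The middle coordinate of a wire occurs nowhere else, so Lemma 12 describes the change in each wire by a number $\tau_i<1/2$. Let $\Phi_{\rm j},\Phi_{\rm m},\Phi_{\rm c}$ be the sums of $\phi_i(\tau_i)$ over $\mathcal J,\mathcal S_{\rm m},\mathcal S_{\rm c}$.

Compare the diagonal blocks on $\{z,z_1,a_1,a_2\}$, on $\{a_3,z_2\}$, and on the coordinates of the two systems. We obtain

$$K_{\mathcal D}+(1-\Phi_{\rm c})E_z-\Phi_{\rm j}E_{z_1}\in M(\mathcal D),\tag{5}$$

$$\sum_{i\in\mathcal J}\tau_iq_iq_i^T=\Phi_{\rm m}E_{z_2},\tag{6}$$

$$\sum_{i\text{ main}}\tau_iq_iq_i^T+\delta^2\sum_{i\text{ clearing}}\tau_iq_iq_i^T\in M(\mathcal B+\mathcal C).\tag{7}$$

The vectors in (7) are linearly independent, as one sees by examining first the clearing labels and then the main labels. The matrix in (7) is PSD, so all its coefficients $\tau_i$ are nonnegative. Hence $\Phi_{\rm m}\ge0$. By (5) and Lemma 13(b), $\Phi_{\rm j}\ge0$. By (6) and Lemma 14(b), there are two cases.

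**Case 1: $\Phi_{\rm m}=\Phi_{\rm j}=0$.** All main $\tau_i$ vanish. Lemma 13(b) gives $\Phi_{\rm c}=1$, so some clearing $\tau_i$ is positive.

In a representation of (7), every vector lies in the span of the clearing vectors. Those carried by $\mathcal B$ vanish on all clearing labels, so they are zero. The matrix in (7) therefore lies in $M(\mathcal C)$, contradicting (C2).

**Case 2: $\Phi_{\rm m}\ge1/4$.** Suppose this occurs for a sequence $\delta\to0$. The coefficients in (7) lie in $[0,1/2)$, and the vector of main coefficients stays bounded away from zero. Passing to a convergent subsequence gives a nonzero $\tau^*\ge0$ with

$$\sum_{i\text{ main}}\tau_i^*q_iq_i^T\in M(\mathcal B+\mathcal C).$$

Every nonzero vector in the range of this matrix is nonzero on all three labels of some main token. By (C3), the vectors carried by $\mathcal C$ are zero. The matrix therefore lies in $M(\mathcal B)$, contradicting (B2).

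Thus $M(\mathcal H+[z])\ne M(\mathcal H)$. With Lemma 9, this proves Theorem 6, and hence Theorem 1. ∎

## 9. Scope

Theorem 1 is a worst-case statement, and many instances are easy. The rank-one matrices in $\overline{\Theta(G)}$ determine the inclusion-maximal families of $G$. So if the families of $G$ are pairwise incomparable, then $H$ is covariance equivalent to $G$ exactly when it has the same families.

The graphs in Theorems 1 and 3 have 2-cycles and unbounded degree. The results do not settle equivalence for graphs without 2-cycles, or for graphs of bounded degree. They also do not determine the complexity of the coarser relation of having the same Zariski closure, for which an efficient randomized algorithm is known for bow-free acyclic mixed graphs [17]. See [9] for background on that algebraic viewpoint.
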